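# A short proof of the Erdmann–Schocker theorem on modular Lie powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p\nmid k$. Erdmann and Schocker proved that, in characteristic $p$ and for $\dim V\ge pk$, the indecomposable summands of the Lie power $L_k(V)$ correspond to those indecomposable summands of $L_{pk}(V)$ that are not summands of $V^{\otimes pk}$. We give a short elementary proof. It takes one generalised eigenspace of a deformed Lie bracketing operator, and then evaluates endomorphisms of a symmetric power on $p$-th powers. It needs no descent algebra, no vertices, and neither Green's nor Broué's correspondence.

## 1. Introduction

Throughout, $F$ is an infinite field of characteristic $p>0$, and $n=pk$ with $p\nmid k$. Let $V$ be an $F$-space with basis $v_1,\dots,v_r$, where $r\ge n$, and put $G=\mathrm{GL}(V)$. The free Lie algebra $L=\bigoplus_d L_d$ is the Lie subalgebra generated by $V$ in the tensor algebra $T(V)$. We put $T=V^{\otimes n}$, and write $X\mid T$ if the $G$-module $X$ is isomorphic to a direct summand of $T$, possibly zero.

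**Theorem** (Erdmann–Schocker [ES, Theorem 1]). *There are decompositions of $G$-modules*
$$L_k=U_1\oplus\dots\oplus U_m,\qquad L_n=X_1\oplus\dots\oplus X_m\oplus Q,$$
*in which all $U_i$ and $X_i$ are indecomposable, $Q\mid T$, no $X_i$ satisfies $X_i\mid T$, and*
$$X_i\cong X_j\iff U_i\cong U_j .$$

By the Krull–Schmidt theorem, $U_i\mapsto X_i$ is then a multiplicity-preserving bijection between the indecomposable summands of $L_k$ and the indecomposable summands of $L_n$ that are not isomorphic to summands of $V^{\otimes n}$.

### Previous work

Bryant and Stöhr [BSt] treated $k=1$. The proof in [ES] has three stages.

1. It constructs an exact sequence of modules for the symmetric group $\mathfrak S_n$, linking the Lie module of degree $n$ to the $p$-th symmetrisation of the Lie module of degree $k$. This uses the radical and the primitive idempotents of the modular Solomon descent algebra, a dimension formula obtained from characteristic zero, and identities of Garsia and Reutenauer.
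2. It decomposes the symmetrisation using vertices, the Green correspondence, and Broué's correspondence for $p$-permutation modules.
3. It transfers both results to $G$ through the non-exact left adjoint of the Schur functor, and applies the Heller operator.

Bryant and Schocker [BS] generalised the first stage by letting the descent algebra idempotents act on the Poincaré–Birkhoff–Witt filtration; see also Lim [L]. Adding Lazard elimination, they reduced all Lie powers to Lie powers of $p$-power degree. That reduction is used in [BDEM] to study vertices and sources. Lim and Tan [LT] describe the non-projective summands of the Lie module of degree $pk$ by means of induced modules, but rely on [ES] for their indecomposability. I know of no earlier proof of the theorem that avoids the descent algebra and the theory of vertices.

### What is new

The contribution is the proof, which occupies Sections 3–5 and works with $G$-modules throughout.

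- Stage 1 is replaced by taking a generalised eigenspace of one explicit operator. The only combinatorics is to solve $\prod_i(1-z^{\lambda_i})=1-z^n$ in $F[z]$.
- Stage 2 is replaced by a computation with the orbits of one permutation of order $p$.
- The transfer in stage 3 disappears. One algebra maps onto both $\operatorname{End}_G(L_n)$ and $\operatorname{End}_G(L_k)$, and its primitive idempotents decompose the two modules at once.

Several ideas are borrowed. The passage through $S^p(L_k)$, and the statement of Lemma 1, are due to [ES]. Splitting the Poincaré–Birkhoff–Witt filtration by operators is the method of [BS]. Our operator is a form of the $q$-bracketing operator, whose eigenvalues in characteristic zero are known from [KLT]; see also [GV]. Lemma 2 is a hands-on version of the Brauer homomorphism, and $p$-th powers also appear in the Brauer quotient computed in [ES, §5]. No result of these papers is assumed.

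## 2. Standard facts

Maps are written on the left. The group $\mathfrak S_d$ acts on $V^{\otimes d}$, with $g$ moving the factor in place $i$ to place $g(i)$. Besides the Krull–Schmidt theorem and Fitting's lemma, we use three textbook facts.

**(F1) Poincaré–Birkhoff–Witt** [R, Chapter 0]. Let $A_\ell\subseteq T(V)$ be the span of all products of at most $\ell$ elements of $L$. The natural map from the symmetric algebra $S(L)$ to $\bigoplus_\ell A_\ell/A_{\ell-1}$ is an isomorphism. It respects degrees and the action of $G$.

**(F2) Dynkin–Specht–Wever** [R, Chapter 1]. Left-normed bracketing is given by an element $\omega_k\in\mathbb Z\mathfrak S_k$ with $\omega_k^2=k\omega_k$. Hence $e=\omega_k/k\in\mathbb F_p\mathfrak S_k$ is an idempotent with $eV^{\otimes k}=L_k$.

**(F3) Tensor space** [G, §§2.7, 3.2, 6.4]. Let $d\le r$. In the category of finite-dimensional homogeneous polynomial $G$-modules of degree $d$, the module $V^{\otimes d}$ is projective and injective. For $M$ in this category, evaluation at $v_1\otimes\dots\otimes v_d$ identifies $\operatorname{Hom}_G(V^{\otimes d},M)$ with the weight space of $M$ of weight $(1^d,0^{r-d})$. In particular, $\operatorname{End}_G(V^{\otimes d})=F\mathfrak S_d$.

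The words "projective" and "injective" refer to this category, with $d=n$.

## 3. A generalised eigenspace

**Lemma 1.** *There is a direct summand $P$ of $T$ with $L_n\subseteq P$ and $P/L_n\cong S^p(L_k)$.*

*Proof.* For a partition $\lambda$ of $n$, put $f_\lambda(z)=\prod_i(1-z^{\lambda_i})\in F[z]$. We claim that
$$f_\lambda(z)=1-z^n\iff\lambda=(n)\ \text{ or }\ \lambda=(k^p).\tag{1}$$
Write $\lambda_i=k_iq_i$, where $p\nmid k_i$ and $q_i$ is a power of $p$. The equation becomes
$$\prod_i(1-z^{k_i})^{q_i}=(1-z^k)^p .$$
Suppose it holds. Each $1-z^{k_i}$ has $k_i$ distinct roots in an algebraic closure, so $k_i\le k$. The multiplicity of the root $1$ gives $\sum q_i=p$. As $\sum k_iq_i=kp$, every $k_i$ equals $k$, and so $\lambda$ is $(n)$ or $(k^p)$. The converse is clear.

Since $F$ is infinite, we can fix $t\in F$ such that $f_\lambda(t)\ne1-t^n$ for all other partitions $\lambda$ of $n$.

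Define an algebra homomorphism $\Lambda:T(V)\to\operatorname{End}_F(T(V))$ by $\Lambda(v)y=vy-t\,yv$ for $v\in V$. Then
$$\Lambda(u)y=uy-t^d\,yu\qquad(u\in L_d).\tag{2}$$
This follows by induction on $d$: if (2) holds for $u\in L_d$ and $u'\in L_{d'}$, then
$$[\Lambda(u),\Lambda(u')]\,y=[u,u']\,y-t^{d+d'}\,y\,[u,u'].$$

Put $\theta(x)=\Lambda(x)1$. On $T$, the map $\theta$ is a linear combination of place permutations, so it is a $G$-endomorphism. The associated graded algebra in (F1) is commutative. Therefore (2) gives, for $u_i\in L_{\lambda_i}$,
$$\theta(u_1\cdots u_\ell)=\Lambda(u_1)\cdots\Lambda(u_\ell)1\equiv f_\lambda(t)\,u_1\cdots u_\ell\pmod{A_{\ell-1}}.$$

By (F1), the filtration $(T\cap A_\ell)_\ell$ of $T$ has associated graded module
$$\bigoplus_{\lambda\vdash n}\ \bigotimes_d S^{m_d(\lambda)}(L_d),$$
where $m_d(\lambda)$ is the number of parts of $\lambda$ equal to $d$. We have shown that $\theta$ preserves the filtration and acts on the term indexed by $\lambda$ as the scalar $f_\lambda(t)$.

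Let $P$ be the generalised eigenspace of $\theta$ on $T$ for the eigenvalue $1-t^n$. It is a direct summand of the $G$-module $T$. Taking a generalised eigenspace is exact. So, by (1) and the choice of $t$, the filtration $(P\cap A_\ell)_\ell$ has just two non-zero factors: the submodule $L_n=T\cap A_1$ at $\ell=1$, and $S^p(L_k)$ at $\ell=p$. ∎

## 4. Evaluating on $p$-th powers

Put $W=V^{\otimes k}$ and $S=S^p(W)$. Let $\pi:T=W^{\otimes p}\to S$ be the natural surjection.

**Lemma 2.** *There is a surjective algebra homomorphism $\rho:\operatorname{End}_G(S)\to\operatorname{End}_G(W)=F\mathfrak S_k$ such that:*

(a) *$\rho(S^p(a))=a$ for all $a\in\mathbb F_p\mathfrak S_k$;*

(b) *an idempotent $f\in\operatorname{End}_G(S)$ satisfies $\rho(f)=0$ if and only if $fS\mid T$.*

*Proof.* Label the places of $T$ by pairs $(i,j)\in\mathbb Z/p\times\{1,\dots,k\}$, where $(i,j)$ is the $j$-th place in the $i$-th copy of $W$. Let $H\cong\mathfrak S_p$ be the subgroup of $\mathfrak S_n$ that permutes the copies of $W$. Thus $\ker\pi=\sum_{h\in H}(h-1)T$. Let $\sigma\in H$ be the permutation $(i,j)\mapsto(i+1,j)$, and put
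$$\nu=\sum_{i=0}^{p-1}\sigma^i,\qquad\tau(b)=\sum_{i=0}^{p-1}\sigma^{-i}b\,\sigma^i\quad(b\in F\mathfrak S_n).$$
Then
$$\pi\,\tau(b)=\pi b\nu,\qquad\nu(w^{\otimes p})=p\,w^{\otimes p}=0\quad(w\in W).\tag{3}$$

The centraliser $C$ of $\sigma$ in $\mathfrak S_n$ consists of the permutations
$$g:(i,j)\mapsto(i+d_j,\ \bar g(j)),\qquad d_1,\dots,d_k\in\mathbb Z/p,\quad\bar g\in\mathfrak S_k.$$
The map $g\mapsto\bar g$ extends to an algebra homomorphism $FC\to F\mathfrak S_k$, $c\mapsto\bar c$. Its kernel is nilpotent, being generated by the augmentation ideal of the normal $p$-subgroup $(\mathbb Z/p)^k$.

**Step 1: lifting endomorphisms to $T$.** We show that every $f\in\operatorname{End}_G(S)$ satisfies
$$f\pi=\pi\,(c+\tau(b))\qquad\text{for some }c\in FC,\ b\in F\mathfrak S_n.\tag{4}$$

By (F3), the maps $\pi g$, one for each coset $Hg$ in $\mathfrak S_n$, form a basis of $\operatorname{Hom}_G(T,S)$. Right composition with $\sigma$ permutes this basis and fixes $f\pi$. So $f\pi$ is a linear combination of orbit sums, and the orbits have length $p$ or $1$.

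An orbit of length $p$ has sum $\pi g\nu=\pi\tau(g)$. If instead $Hg\sigma=Hg$, then $g\sigma g^{-1}$ is an element of order $p$ in $H\cong\mathfrak S_p$, and so it is conjugate to $\sigma$ in $H$. Thus $hg\in C$ for some $h\in H$, and $\pi g=\pi hg$. This proves (4).

**Step 2: definition of $\rho$.** Call the basis vectors $v_{i_1}\otimes\dots\otimes v_{i_k}$ of $W$ *words*. Then $S$ is the space of homogeneous polynomials of degree $p$ in the words. Let $\varphi:W\to S$ be the injective linear map with $\varphi(w)=w^p$ for each word $w$. (We use $\varphi$ only as a map of vector spaces.)

For $g\in C$ and a word $w$, we have $g(w^{\otimes p})=(\bar gw)^{\otimes p}$, and $\bar gw$ is again a word. Evaluating (4) at $w^{\otimes p}$ and using (3), we get $f(w^p)=\varphi(\bar cw)$. That is,
$$f\varphi=\varphi\,\bar c .$$
Since $\varphi$ is injective, $\rho(f):=\bar c$ depends only on $f$, and $\rho$ is an algebra homomorphism.

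If $a\in\mathbb F_p\mathfrak S_k$ and $w$ is a word, then $aw$ is an $\mathbb F_p$-linear combination of words. Hence
$$S^p(a)(w^p)=(aw)^p=\varphi(aw).$$
This proves (a). In particular the image of $\rho$ contains $\mathfrak S_k$, so $\rho$ is surjective.

**Step 3: proof of (b).** Let $f$ be an idempotent.

Suppose that $fS\mid T$. Then some $G$-map $\eta:S\to T$ has the same kernel as $f$. The element $\eta\pi\in F\mathfrak S_n$ is fixed by right multiplication by $\sigma$, so it lies in $F\mathfrak S_n\,\nu$. By (3), $\eta$ kills every $w^p$. Hence $f\varphi=0$, and $\rho(f)=0$.

Conversely, suppose that $\rho(f)=0$. Then $\bar c=0$ in (4), so $c^N=0$ for some $N\ge1$. If $x\in F\mathfrak S_n$ commutes with $\sigma$, then $x\tau(y)=\tau(xy)$ and $\tau(y)x=\tau(yx)$ for all $y$. Both $c$ and $\tau(b)$ commute with $\sigma$, so expanding gives $(c+\tau(b))^N=\tau(b')$ for some $b'$. Therefore
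$$f\pi=f^N\pi=\pi\,(c+\tau(b))^N=\pi b'\nu .$$
Multiply on the right by the sum of the $(p-1)!$ elements of $H$ that fix the $0$-th copy of $W$. This gives
$$(p-1)!\,f\pi=\pi b's,\qquad\text{where }s=\sum_{h\in H}h .$$
Since $s$ kills $\ker\pi$, we have $s=\iota\pi$ for a $G$-map $\iota:S\to T$. Hence $(p-1)!\,f=\pi b'\iota$. As $(p-1)!\neq0$ in $F$, the identity map of $fS$ factors through $T$, and so $fS\mid T$. ∎

## 5. Proof of the theorem

The next lemma is standard; we include its proof.

**Lemma 3.** *Let $E$ be a finite-dimensional algebra, $M$ a finite-dimensional $G$-module, and $\psi:E\to\operatorname{End}_G(M)$ a surjective algebra homomorphism. Let $\varepsilon,\varepsilon'\in E$ be primitive idempotents with non-zero images. Then $\psi(\varepsilon)M$ is indecomposable, and*
$$\psi(\varepsilon)M\cong\psi(\varepsilon')M\iff\varepsilon E\cong\varepsilon'E\ \text{ as right }E\text{-modules}.$$

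*Proof.* By Fitting's lemma, $\varepsilon E\varepsilon$ is local: each of its elements is a unit or nilpotent. Its non-zero quotient $\operatorname{End}_G(\psi(\varepsilon)M)$ is therefore local, so $\psi(\varepsilon)M$ is indecomposable.

If $\varepsilon E\cong\varepsilon'E$, there are $a\in\varepsilon E\varepsilon'$ and $b\in\varepsilon'E\varepsilon$ with $ab=\varepsilon$ and $ba=\varepsilon'$. Their images give inverse isomorphisms between $\psi(\varepsilon')M$ and $\psi(\varepsilon)M$.

Conversely, lift such a pair of inverse isomorphisms to $a\in\varepsilon E\varepsilon'$ and $b\in\varepsilon'E\varepsilon$. Then $ab$ and $ba$ are not nilpotent, so they are units of $\varepsilon E\varepsilon$ and $\varepsilon'E\varepsilon'$. Left multiplication by $a$ is thus an isomorphism $\varepsilon'E\to\varepsilon E$. ∎

*Proof of the Theorem.* Let $e$ be the idempotent of (F2). The idempotent $S^p(e)$ has image $S^p(L_k)$, and $\rho(S^p(e))=e$. So $\rho$ restricts to a surjective algebra homomorphism
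$$\operatorname{End}_G(S^p(L_k))=S^p(e)\operatorname{End}_G(S)\,S^p(e)\ \longrightarrow\ e\operatorname{End}_G(W)\,e=\operatorname{End}_G(L_k).$$

Take $P$ from Lemma 1, identify $P/L_n$ with $S^p(L_k)$, and put
$$E=\{a\in\operatorname{End}_G(P): aL_n\subseteq L_n\}.$$
Restriction gives a homomorphism $\alpha:E\to\operatorname{End}_G(L_n)$, which is onto because $P$ is injective. Passing to the quotient gives a homomorphism $\beta:E\to\operatorname{End}_G(S^p(L_k))$, which is onto because $P$ is projective. We thus have two surjections
$$\operatorname{End}_G(L_n)\ \xleftarrow{\ \ \alpha\ \ }\ E\ \xrightarrow{\ \ \rho\beta\ \ }\ \operatorname{End}_G(L_k).$$

Write $1=\sum_i\varepsilon_i$ as a sum of orthogonal primitive idempotents of $E$, and set
$$X_i=\alpha(\varepsilon_i)L_n,\qquad Y_i=\beta(\varepsilon_i)S^p(L_k),\qquad U_i=\rho\beta(\varepsilon_i)L_k .$$
Then $L_n=\bigoplus_iX_i$ and $L_k=\bigoplus_iU_i$, and there are exact sequences
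$$0\to X_i\to\varepsilon_iP\to Y_i\to0,\qquad\text{with }\varepsilon_iP\mid T.\tag{5}$$
Summands of $T$ are injective and projective. Together with Lemma 2(b), this gives
$$X_i\mid T\iff\text{(5) splits}\iff Y_i\mid T\iff U_i=0 .$$

Number the idempotents so that $U_i\ne0$ exactly when $i\le m$, and put $Q=\bigoplus_{i>m}X_i$. Then $Q$ is an injective submodule of $T$, so $Q\mid T$. For $i\le m$, the module $X_i$ is not isomorphic to a summand of $T$, and in particular it is non-zero. Now apply Lemma 3 to $\alpha$ and to $\rho\beta$. For $i,j\le m$, the modules $X_i$ and $U_i$ are indecomposable, and
$$X_i\cong X_j\iff\varepsilon_iE\cong\varepsilon_jE\iff U_i\cong U_j .\qquad∎$$

## 6. Two complements

The proof is now complete. We add that it also recovers two further statements of [ES].

**The correspondence is explicit.** *For $i\le m$, a decomposition of $S^p(U_i)$ into indecomposables has exactly one term $Y$ that is not isomorphic to a summand of $T$. The module $X_i$ is isomorphic to the kernel $\Omega Y$ of a projective cover of $Y$.* In particular, the correspondence does not depend on $t$ or on the idempotents chosen.

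Since $\mathbb F_p$ is a splitting field for $\mathfrak S_k$ [J, Theorem 11.5], we have $U_i\cong e'W$ for an idempotent $e'\in\mathbb F_p\mathfrak S_k$ that is primitive in $F\mathfrak S_k$. Write $S^p(e')$ as a sum of orthogonal primitive idempotents of $\operatorname{End}_G(S)$. By Lemma 2(a), exactly one of them, say $f$, has $\rho(f)\ne0$, and then $\rho(f)=e'$. Lemma 2(b) gives the first assertion, with $Y=fS$.

By Lemma 3, $Y_i$ is indecomposable, so $\beta(\varepsilon_i)$ is primitive in $\operatorname{End}_G(S)$. Also $\rho\beta(\varepsilon_i)W=U_i\cong\rho(f)W$. Lemma 3, applied to $\rho$ and to the identity map of $\operatorname{End}_G(S)$, gives $Y_i\cong Y$. By (5), $X_i$ is isomorphic to the direct sum of $\Omega Y$ and a summand of $\varepsilon_iP$. The latter is zero, because $X_i$ is indecomposable and not isomorphic to a summand of $T$.

**The symmetric group version** [ES, Theorem 2]. Put $R=F\mathfrak S_n$ and let $a,b\in R$. Since $T$ is projective and injective and $R$ is self-injective, both $\operatorname{Hom}_G(aT,bT)$ and $\operatorname{Hom}_R(aR,bR)$ are identified with
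$$\{x\in R:xa\in bR\}\,/\,\{x\in R:xa=0\},$$
compatibly with composition. So $aT\mapsto aR$ is an equivalence between the categories of modules of these two forms, each of which is closed under summands. It sends $T$ to $R$, and $L_n$ to the Lie module $\omega_nR$. The same holds in degree $k$. Hence the non-projective indecomposable summands of $\omega_nF\mathfrak S_n$ correspond, with multiplicities, to the indecomposable summands of $\omega_kF\mathfrak S_k$.
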